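# A short proof that a real-valued measurable continuum has Maharam type $2^{\mathfrak c}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gitik and Shelah proved that if forcing with a $\mathfrak c$-complete ideal on $\mathfrak c$ is isomorphic to adding $\lambda$ Cohen reals or $\lambda$ random reals, then $\lambda=2^{\mathfrak c}$. Their proof uses pcf theory and Shelah's strong covering theorem. We give a short proof from a counting lemma and textbook facts about ccc forcing and generic ultrapowers. The same lemma yields their more general theorem for ideals on any $\kappa$, under a weaker hypothesis and without pcf theory or the revised GCH.

## 1. Results

Write $\mathfrak c=2^{\aleph_0}$. For an infinite cardinal $\lambda$, let $\mathbb B_\lambda$ be either the Cohen algebra or the measure algebra of $2^\lambda$. The following is Theorem 1.1 of Gitik and Shelah [8], in the numbering of the arXiv version.

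**Theorem A.** *Let $I$ be a $\mathfrak c$-complete ideal on $\mathfrak c$ such that forcing with $\mathcal P(\mathfrak c)/I$ is isomorphic to forcing with $\mathbb B_\lambda$. Then $\lambda=2^{\mathfrak c}$.*

It answers a question of Fremlin [3, P2(f)]: every measure witnessing that $\mathfrak c$ is real-valued measurable has Maharam type $2^{\mathfrak c}$.

**Previous proofs.** For a $\kappa$-complete ideal on $\kappa$, Gitik and Shelah had earlier obtained the bound $\lambda\ge\min(2^\kappa,\kappa^{+\omega})$ [6, 7]. Fremlin [4, §543] gives a measure-theoretic proof of this bound in the random case. The only proofs of the exact value that I know are those in [8]. The proof of Theorem A there uses:

- Prikry's theorem that $2^{<\mathfrak c}=\mathfrak c$ [11];
- the lower bound on $\lambda$ from [6];
- the formula $2^\kappa=\operatorname{cov}(\lambda,\kappa,\aleph_1,2)$ from [7];
- Shelah's pcf bounds on covering numbers [12];
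- Shelah's strong covering theorem [13].

**What is new.** Our proof of Theorem A, in Section 3, uses none of these five results. We keep the strategy of [8], which is to find, in the generic ultrapower, an object that behaves like a long generic sequence over $V$. The difficulty is to capture enough countable sets of $V$ in a family that the ultrapower considers small.

We index the object by $\mathcal P(\mathfrak c)^V$ instead of by an ordinal. A countable subset of this index set is coded by a single subset of $\omega\times\mathfrak c$. A counting argument (Lemma 2) puts all these codes into one small family.

In Section 4, which is not needed for Theorem A, we prove the following.

**Theorem B.** *Let $I$ be a $\kappa$-complete ideal on an uncountable cardinal $\kappa$ such that forcing with $\mathcal P(\kappa)/I$ is isomorphic to forcing with $\mathbb B_\lambda$. If $\lambda\ge\mathfrak c$, then the generic embedding $j$ is forced to satisfy $j(\kappa)<(\lambda^+)^V$. Consequently, if some condition also forces $j(\kappa)\ge(2^\kappa)^V$, then $\lambda=2^\kappa$.*

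The last assertion is Theorem 1.2 of [8], with its hypothesis $\lambda>2^{<\kappa}$ weakened to $\lambda\ge\mathfrak c$. The proof in [8] uses Shelah's revised GCH [14]. Sections 2 and 3 of [8] concern different questions and are not treated here.

## 2. Setting and standard facts

Throughout, $\kappa$ is uncountable and $I$ is a proper $\kappa$-complete ideal on $\kappa$ whose forcing is isomorphic to $\mathbb B_\lambda$. Sets in $I$ are *null*, and other subsets of $\kappa$ are *positive*.

The algebra $\mathcal P(\kappa)/I$ is $\sigma$-complete and ccc, hence complete, and we identify it with $\mathbb B_\lambda$. It is atomless, so singletons are null and $\kappa$ is regular. For $i<\lambda$, choose $Z_i\subseteq\kappa$ representing the coordinate event $\{x\in2^\lambda:x(i)=1\}$. These sets are distinct, so
$$\lambda\le 2^\kappa. \tag{1}$$

Let $G$ be generic over $V$. We use the following textbook facts; see [10] and [2].

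**(F1)** Cardinals and cofinalities are preserved in $V[G]$. Every countable subset in $V[G]$ of a set of $V$ is contained in a countable set of $V$. There are at most $(\lambda^{\aleph_0})^V$ reals in $V[G]$.

**(F2)** (Solovay [15].) The generic ultrapower gives an elementary embedding $j:V\to N\subseteq V[G]$ with critical point $\kappa$. The model $N$ is transitive and closed under $\kappa$-sequences from $V[G]$.

By elementarity, a statement about $\kappa$ proved in $V$ holds of $j(\kappa)$ in $N$.

A family $\mathcal C$ of countable subsets of a set $D$ is *cofinal* if every countable subset of $D$ is contained in a member of $\mathcal C$. A set $F$ *splits* a set $s$ if both $s\cap F$ and $s\setminus F$ are nonempty.

## 3. Proof of Theorem A

The first two lemmas use only $\kappa$-completeness, the ccc, and the fact that singletons are null.

**Lemma 1.** *Let $\mathcal E$ be a nonempty family of fewer than $\kappa$ positive sets. If every countable subfamily has a lower bound in $\mathcal E$ under inclusion, then $\bigcap\mathcal E$ is positive.*

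*Proof.* Suppose $\bigcap\mathcal E$ is null. By $\kappa$-completeness, for every $E\in\mathcal E$ there is $E'\in\mathcal E$ with $E\setminus E'$ positive. Recursively choose $E_\alpha\in\mathcal E$ for $\alpha<\omega_1$ so that $E_\alpha\subseteq E'_\beta$ for all $\beta<\alpha$. The sets $E_\alpha\setminus E'_\alpha$ are positive and pairwise disjoint, contradicting the ccc. ∎

**Lemma 2.** *Let $\mathcal C$ be a cofinal family of countable subsets of $D$, with $|\mathcal C|<\kappa$. Then*
$$\mathcal C^*=\{A\subseteq D: A\cap c\in\mathcal C\text{ for every }c\in\mathcal C\}$$
*also has size less than $\kappa$.*

*Proof.* Suppose that $A_\xi$, for $\xi<\kappa$, are distinct members of $\mathcal C^*$. For $c,d\in\mathcal C$ put
$$E(c,d)=\{\eta<\kappa:A_\eta\cap c=d\}.$$
Fix $\xi$. The sets $E(c,A_\xi\cap c)$, for $c\in\mathcal C$, shrink as $c$ grows. Since $\mathcal C$ is cofinal, any countably many of them have a lower bound among them, and the intersection of all of them is $\{\xi\}$. By Lemma 1, one of them is null.

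Thus every $\xi<\kappa$ lies in a null set of the form $E(c,d)$. There are fewer than $\kappa$ such sets, contradicting $\kappa$-completeness. ∎

The next lemma is where the Cohen or random structure enters.

**Lemma 3.**

(a) *If $\lambda\ge\kappa$, then for every family $\mathcal S$ of fewer than $\kappa$ countably infinite sets, some set splits every member of $\mathcal S$.*

(b) *Let $X\in V$. If some $F\in V[G]$ splits every countably infinite subset of $X$ that belongs to $V$, then $|X|\le\lambda$.*

*Proof.* (a) Since $|\bigcup\mathcal S|<\kappa\le\lambda$, we may assume $\bigcup\mathcal S\subseteq\lambda$. Put $F_\xi=\{i<\lambda:\xi\in Z_i\}$. Infinitely many coordinate events have meet $0$ and join $1$ in $\mathbb B_\lambda$. So each $s\in\mathcal S$ is split by $F_\xi$ for all $\xi$ outside a null set. By $\kappa$-completeness, one $\xi$ works for all $s\in\mathcal S$.

(b) Let $p$ force that $\dot F$ has the stated property. Work in $V$, and put $b_x=p\wedge\|x\in\dot F\|$ for $x\in X$. Then only finitely many $b_x$ are zero, and
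$$\bigwedge_{x\in s}b_x=0\quad\text{for every countably infinite }s\subseteq X. \tag{2}$$
Suppose $|X|>\lambda$, and discard the $x$ with $b_x=0$.

The Cohen algebra has a dense subset of size $\lambda$. So some nonzero element lies below $b_x$ for infinitely many $x$, contradicting (2).

The measure algebra, with the metric $\mu(a\mathbin{\triangle}b)$, has a topological base of size $\lambda$. For at most $\lambda$ indices $x$ does $b_x$ lie in a basic open set containing $b_y$ for only finitely many $y$. Take any other $x$. We can then choose distinct $y_n$ with $\mu(b_x\mathbin{\triangle}b_{y_n})<2^{-n-2}\mu(b_x)$ for $n<\omega$. Hence $\mu(\bigwedge_n b_{y_n})\ge\mu(b_x)/2>0$, again contradicting (2). ∎

**Proof of Theorem A.** Here $\kappa=\mathfrak c$. Let $\mathcal C$ be the family of all countable subsets of $\omega\times\kappa$, computed in $V$. It has size $\kappa^{\aleph_0}=\kappa$. By (F2), $\mathcal C$ belongs to $N$ and has size $\kappa<j(\kappa)$ there. By (F1), it is cofinal in $N$.

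Let $\mathcal A$ be $\mathcal C^*$ as computed in $N$. Lemma 2, applied in $N$, gives
$$N\models|\mathcal A|<j(\kappa).$$
Every $A\subseteq\omega\times\kappa$ in $V$ belongs to $N$ by (F2), and satisfies $A\cap c\in\mathcal C$ for all $c\in\mathcal C$. Therefore
$$\mathcal P(\omega\times\kappa)^V\subseteq\mathcal A. \tag{3}$$

Since $j(\kappa)$ is the continuum of $N$, the set $\mathcal A$ injects into the reals of $V[G]$. By (3) and (F1), $2^\kappa\le\lambda^{\aleph_0}$ holds in $V$. As $\kappa^{\aleph_0}=\kappa$, it follows that $\lambda>\kappa$. So the conclusion of Lemma 3(a) holds in $V$, and hence holds in $N$ with $j(\kappa)$ in place of $\kappa$.

For $A\subseteq\omega\times\kappa$, let
$$s(A)=\bigl\{\{\alpha:(n,\alpha)\in A\}:n<\omega\bigr\}$$
be its set of rows. Since $|\mathcal A|<j(\kappa)$ in $N$, some $F\in N$ splits every infinite $s(A)$ with $A\in\mathcal A$. By (3), these sets include every countably infinite subset of $\mathcal P(\kappa)^V$ that belongs to $V$. Lemma 3(b) gives $2^\kappa\le\lambda$ in $V$, and (1) gives equality. ∎

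**Corollary.** *Every $\mathfrak c$-additive probability $\nu$ on $\mathcal P(\mathfrak c)$ that vanishes on singletons has Maharam type $2^{\mathfrak c}$.*

*Proof.* The measure is atomless, since $\mathfrak c$ is not a measurable cardinal. By Maharam's theorem, $\mathfrak c$ can be partitioned into countably many sets $E$ of positive measure, on each of which the measure algebra is isomorphic to that of $2^{\lambda_E}$ for some infinite $\lambda_E$. Theorem A, applied to the ideal $\{X:\nu(X\cap E)=0\}$, gives $\lambda_E=2^{\mathfrak c}$ for every $E$. ∎

Lemma 2 is a relative of the argument behind Prikry's theorem [11], and the definition of $\mathcal C^*$ is modelled on Hamkins's approximation property [9]. Cox and Eskew [1] also use approximation to locate ground-model objects in a generic ultrapower.

## 4. Proof of Theorem B

We return to arbitrary $\kappa$. We have
$$\aleph_2\le\kappa\le\mathfrak c.$$
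The first inequality is Ulam's theorem that no proper $\sigma$-ideal on $\omega_1$ containing the singletons has ccc quotient [10, Chapter 10]. The second holds because the map $\xi\mapsto\{n<\omega:\xi\in Z_n\}$ has null fibres.

We also use the usual factorization of Cohen and random extensions.

**(F3)** Let $g\in2^\lambda$ be the generic point. Every countable set of ordinals in $V[G]$ belongs to $V[g{\restriction}K]$ for some countable $K\subseteq\lambda$ in $V$. Moreover, $g{\restriction}(\lambda\setminus K)$ is Cohen, respectively random, generic over $V[g{\restriction}K]$.

The next lemma is due to Shelah [12, §3]. The diagonal argument in Step 2 comes from his proof, as presented in [4, §542]. Step 1 replaces the pcf theory in that proof.

**Lemma 4.** *For every $\delta<\kappa$ there is a cofinal family of fewer than $\kappa$ countable subsets of $\delta$.*

*Proof.* A function $\kappa\to\delta$ has only countably many positive fibres, and the union of its other fibres is null. Applying this to countably many functions at once gives:

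$(\ast)$ If $a_\xi\subseteq\delta$ is countable for each $\xi<\kappa$, then a single countable set contains $a_\xi$ for all $\xi$ outside a null set.

*Step 1. For $\beta<\kappa$, any family of $\aleph_1$-sized subsets of $\beta$ with pairwise countable intersections has size less than $\kappa$.*

Suppose that $D_\xi$, for $\xi<\kappa$, are distinct members of such a family. Put $E_t=\{\eta:t\in D_\eta\}$ for $t<\beta$. Fix $\xi$ and enumerate $D_\xi=\{t_i:i<\omega_1\}$ without repetition. The sets $\bigcup_{i\ge\alpha}E_{t_i}$, for $\alpha<\omega_1$, decrease and have intersection $\{\xi\}$. By Lemma 1 one of them is null, so $\xi$ lies in a null $E_t$. Thus fewer than $\kappa$ null sets cover $\kappa$, a contradiction.

*Step 2. There is a cofinal family of size at most $\kappa$.*

For each $\beta<\kappa$ choose a maximal family $\mathcal D_\beta$ as in Step 1. Write each member of each $\mathcal D_\beta$ as the union of an increasing $\omega_1$-chain of countable sets. Let $\mathcal R$ consist of all these countable sets, so $|\mathcal R|\le\kappa$.

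If Step 2 fails, we can recursively choose countable $a_\xi\subseteq\delta$, for $\xi<\kappa$, such that
$$a_\xi\not\subseteq\bigcup_{\eta\in R\cap\xi}a_\eta\quad\text{for every }R\in\mathcal R. \tag{4}$$
By $(\ast)$, there is $W\subseteq\kappa$ of order type $\omega_1$ such that $\bigcup_{\eta\in W}a_\eta$ is countable. Choose $\beta<\kappa$ with $W\subseteq\beta$. By maximality of $\mathcal D_\beta$, we may replace $W$ by an uncountable subset and assume $W\subseteq D$ for some $D\in\mathcal D_\beta$.

Since $\bigcup_{\eta\in W}a_\eta$ is countable, some $\xi\in W$ satisfies $a_\xi\subseteq\bigcup_{\eta\in W\cap\xi}a_\eta$. But $W\cap\xi$ is a countable subset of $D$, so it is contained in some $R\in\mathcal R$. This contradicts (4).

*Step 3.* Let $\langle c_i:i<\kappa\rangle$ list a cofinal family. If no proper initial segment is cofinal, choose for each $\xi<\kappa$ a countable $a_\xi\subseteq\delta$ contained in no $c_i$ with $i<\xi$. By $(\ast)$, some $c_i$ contains $a_\xi$ for all $\xi$ outside a null set, and so for some $\xi>i$. This is a contradiction. ∎

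For sets of ordinals $A$ and $r$, let
$$A[r]=\{\alpha\in A:\operatorname{otp}(A\cap\alpha)\in r\}$$
be the part of $A$ occupying the positions in $r$. We need a stronger form of Lemma 3(a). As in the proof of [8, Theorem 1.2], we reflect a property of the generic point back to $V$.

**Lemma 5.** *Suppose $\lambda\ge\kappa$. Let $\delta<\kappa$, and let $\mathcal A$ be a family of fewer than $\kappa$ subsets of $\delta$. There is $F\subseteq\delta$ with the following property. For every countable $r\subseteq\delta$ there is a countable $K_r\subseteq\delta$ such that $F$ splits every infinite set $A[r]$, with $A\in\mathcal A$, that is disjoint from $K_r$.*

*Proof.* In $V[G]$ let $F=\{i<\delta:g(i)=1\}$. Given a countable $r\subseteq\delta$ in $V[G]$, choose $K$ as in (F3) with $r\in V[g{\restriction}K]$, and put $K_r=K\cap\delta$. Each $A[r]$ with $A\in\mathcal A$ belongs to $V[g{\restriction}K]$. If it is infinite and disjoint from $K$, genericity implies that $F$ splits it.

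By (F2), $F$ belongs to $N$ and has the required property there. Since $j(\delta)=\delta$ and $j(\mathcal A)=\mathcal A$, elementarity gives such a set in $V$. ∎

**Proof of Theorem B.** Throughout the proof, $\mathfrak c$ and $\delta=\lambda^+$ are computed in $V$. We have $\aleph_2\le\kappa\le\mathfrak c\le\lambda$. We rule out both $j(\kappa)=\delta$ and $j(\kappa)>\delta$.

*Suppose $j(\kappa)=\delta$.* Lemma 4 in $N$ gives a cofinal family of countable subsets of $\lambda$ that has size at most $\lambda$ in $V[G]$. Each member is contained in a countable set of $V$, which has at most $\mathfrak c\le\lambda$ subsets in $V$. Hence $(\lambda^{\aleph_0})^V=\lambda$, and $V[G]$ has at most $\lambda$ reals. But $\kappa\le\mathfrak c$, so $j(\kappa)=\lambda^+$ injects into the reals of $N$. This is a contradiction.

*Suppose $j(\kappa)>\delta$.* In $N$, use Lemma 4 to choose a cofinal family $\mathcal C$ of fewer than $j(\kappa)$ countable subsets of $\delta$. We may assume that $\mathcal C$ is closed under finite intersections. By Lemma 2, $\mathcal A=(\mathcal C^*)^N$ has size less than $j(\kappa)$ in $N$.

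*Claim. Every countable $s\subseteq\delta$ in $V$ is contained in some $A\in\mathcal A\cap V$ of size at most $\aleph_1$.*

By (F2), $\mathcal C$ is cofinal in $V[G]$. Let $p\in G$ force this of a name $\dot{\mathcal C}$ for $\mathcal C$. Working in $V$, build an increasing sequence $\langle s_\alpha:\alpha<\omega_1\rangle$ of countable subsets of $\delta$, starting with $s_0=s$ and taking unions at limits. Given $s_\alpha$, choose a name $\dot c_\alpha$ and then, by the ccc, a countable $s_{\alpha+1}$ such that
$$p\Vdash\dot c_\alpha\in\dot{\mathcal C}\ \text{ and }\ s_\alpha\subseteq\dot c_\alpha\subseteq s_{\alpha+1}.$$
The set $A=\bigcup_\alpha s_\alpha$ belongs to $V$, and to $N$ by (F2). In $V[G]$ it is the increasing union of the sets $c_\alpha\in\mathcal C$ named by the $\dot c_\alpha$. Each $c\in\mathcal C$ is countable, so $A\cap c=c_\alpha\cap c\in\mathcal C$ for all large $\alpha$. Thus $A\in\mathcal A$, proving the claim.

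Apply Lemma 5 in $N$ to $\delta$ and $\mathcal A$, obtaining $F$ and the sets $K_r$. There are only $\mathfrak c\le\lambda$ countable sets $r\subseteq\omega_2$ in $V$. Since $\delta=\lambda^+$ is regular in $V[G]$, the corresponding sets $K_r$ are all contained in one ordinal $\gamma<\delta$.

Let $s\in V$ be a countably infinite subset of $\delta\setminus\gamma$, and take $A\supseteq s$ as in the claim. Then $s=A[r]$, where $r=\{\operatorname{otp}(A\cap\alpha):\alpha\in s\}$ is a countable subset of $\omega_2$ in $V$. As $s$ is disjoint from $K_r$, it is split by $F$. Lemma 3(b) now gives $|\delta\setminus\gamma|\le\lambda$, which is false.

Therefore $j(\kappa)<\lambda^+$. If some condition forces $j(\kappa)\ge(2^\kappa)^V$, it follows that $2^\kappa\le\lambda$, and (1) gives equality. ∎
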